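\documentclass[reqno]{amsart}
\usepackage[left=22mm,right=22mm,top=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,booktabs,hyperref}
\newcommand{\id}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\MG}{\mathsf{MG}}
\newcommand{\Cl}{\mathsf{Cl}_n}
\newcommand{\mbo}{\mathbb{O}}
\newcommand{\mbsp}{\mathbb{SP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Measurement and feedforward don't enable shallow matchgate designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

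\begin{abstract}
West, Cerezo and Larocca recently showed that one-dimensional circuits of sublinear depth give neither matchgate, orthogonal or symplectic 2-designs nor Clifford 4-designs, even if the circuits may leave the group. Their proof rests on lightcones, which disappear under measurement and feedforward, and it certifies at most half of the maximal diamond distance of 2. Here we remove both limitations for matchgates: every ensemble of $n$-qubit circuits of depth at most $n/40$, with arbitrary gates, ancillas, measurements and instantaneous feedforward, is at distance $2-e^{-\Omega(n)}$ from a 2-design. We also find the exact asymptotic cost of a matchgate 2-design of vanishing error, namely $n/2$ ebits across the middle of the chain and $n^2/3$ inter-site CNOT gates. For the other three groups no such extension exists. We prove that a product of $\mco(\log(1/\varepsilon))$ random Pauli rotations is an $\varepsilon$-approximate design of any fixed order, which gives a depth independent of $n$ with feedforward, and we prove a matching lower bound. Finally, without feedforward, the optimal depth is $(1+o(1))n$ in all four cases.
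\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many protocols in quantum tomography and benchmarking call for a random unitary but depend only on its first $k$ moments, so that a $k$-design can stand in for the Haar measure. Over the full unitary group this substitution is very cheap. For fixed $k$, an $\varepsilon$-approximate design on a line of $n$ qubits needs only depth $\mco(\log(n/\varepsilon))$, and correspondingly little entanglement~\cite{SHH,LL}.

Subgroups behave differently. Refs.~\cite{nogo,glue} proved that linear depth is needed on a line for matchgate, orthogonal and symplectic 2-designs and for Clifford 4-designs, assuming that the sampled unitaries lie in the group. West, Cerezo and Larocca~\cite{WCL} then removed that assumption. For arbitrary ``ambient'' circuits they obtain a diamond distance of at least $3/4-o(1)$, up to depth $n/2-1$ for matchgates and $n-2$ for the other groups. The same authors have since built matchgate 3-designs in depth $\mco({\rm rt}\cdot\log n)$ on a graph of routing number ${\rm rt}$~\cite{strong}, with an accompanying lower bound that is again a lightcone argument.

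These results leave three questions open. First, mid-circuit measurement and feedforward abolish lightcones, and are known to accelerate both random unitaries~\cite{FPVY} and fermionic permutations~\cite{Maskara}. Do they enable shallow group designs? Second, the general bound of Ref.~\cite{WCL} never exceeds 1, whereas diamond distances range up to 2. Is that loss necessary? Third, the depths are known only up to constant factors, and the quadratic gate count of Ref.~\cite{nogo} only for circuits made of matchgates. What are the true costs?

Our answers are summarised in Table~\ref{tab}. The main one is that the matchgate no-go theorem survives measurement and feedforward, with an error exponentially close to the maximum. The reason is that the two-copy matchgate twirl distils entanglement. Share $n$ Bell pairs between the copies and dephase those in a region $A$. The twirl spreads this noise evenly over the system, after which the first copy of $A$, initially unentangled, holds $\Omega(|A|)$ ebits. Classical communication cannot supply them. The other three groups turn out to need very little entanglement, and for them feedforward removes the obstruction altogether.

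\begin{table}[h]
\small
\begin{tabular}{@{}llll@{}}
\toprule
Design & Circuits & Ref.~\cite{WCL} & This work\\
\midrule
Matchgate, $k=2$ & adaptive & no bound & error $2-e^{-\Omega(n)}$ for $L\leq n/40$ (Cor.~\ref{cor:mg})\\
 & & & $n/2$ ebits, $n^2/3$ CNOTs, depth $n/4$ (Thm.~\ref{thm:cost})\\
 & non-adaptive & error $\gtrsim3/4$ for $L<n/2$ & error $2-o(1)$ for $L\leq n-\omega(\sqrt n)$,\\
 & & & and error $0$ at $L=n$ (Thm.~\ref{thm:cutoff})\\
\midrule
$\mbo$, $\mbsp$, $k=2$; & adaptive & no bound & $L=\Theta(\log(1/\varepsilon))$ (Cors.~\ref{cor:osp}, \ref{cor:cl})\\
Clifford, $k=4$ & non-adaptive & $n-1\leq L\leq\mco(n)$ & $L\leq n+\mco(\log^2(1/\varepsilon))$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds for depth-$L$ circuits on a line. ``Adaptive'' means with feedforward. The second row gives optimal leading-order costs at vanishing error. The last two rows give the depth needed for error $2^{-n}\leq\varepsilon\leq1/2$.}
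\label{tab}
\end{table}

\section{Results}
Let $\mch=(\mathbb C^2)^{\ot n}$, $d=2^n$ and $\ket\phi=d^{-1/2}\sum_i\ket{ii}$. For $A\subseteq[n]=\{1,\dots,n\}$, let $\mathsf P_A$ be the $4^{|A|}$ Hermitian Pauli strings supported in $A$.

The data qubits occupy the sites of a graph, which is a line unless stated otherwise. Each site may hold any number of ancillas, which start uncorrelated between sites and are finally discarded. A \emph{layer} consists of arbitrary, possibly noisy, two-qubit gates on disjoint qubits, with at most one gate per edge. The \emph{depth} is the number of layers. Operations within a site, including measurements, are free. In an \emph{adaptive} circuit all outcomes are broadcast instantly and may determine all later operations, although the positions of the inter-site gates are fixed for each circuit. A \emph{non-adaptive} circuit has no classical communication.

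A circuit implements a channel $\Lambda$ on the data. For an ensemble $\nu$ of channels and a compact group $G$ with Haar measure $\mu_G$, put
\begin{equation}
\Phi^{(k)}_\nu=\E_{\Lambda\sim\nu}\Lambda^{\ot k},\qquad \delta_k(\nu,G)=\big\|\Phi^{(k)}_\nu-\Phi^{(k)}_{\mu_G}\big\|_\diamond\in[0,2].
\end{equation}
As in Ref.~\cite{WCL}, $\nu$ is an $\varepsilon$-approximate $k$-design over $G$ if $\delta_k\leq\varepsilon$. The distance $\delta_k$ is non-decreasing in $k$. The acceptance probabilities of any test under the two moment channels differ by at most $\delta_k/2$.

Let $R_A(\Lambda)$ be the least $R$ such that $\Lambda$ has a set of Kraus operators each of which is a sum of at most $R$ products across $A|\overline A$. We call $E_A=\log_2R_A$ the number of \emph{ebits} used. Fixing all outcomes, and the states of all discarded systems, turns an adaptive circuit into a product of on-site and two-qubit operators. Hence each gate across the cut contributes at most 2 to $E_A$, and each CNOT or shared Bell pair at most 1. In depth $L$, with $\partial A$ the set of edges leaving $A$,
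\begin{equation}\label{eq:area}
E_A(\Lambda)\leq2L\,|\partial A|.
\end{equation}

Our first bound replaces the lightcone by an entanglement witness, in the spirit of the negativity~\cite{VW}. Write $A_1$ for the region $A$ in the first of the $k$ copies, and $\Gamma$ for the partial transpose on $A_1$.

\begin{theorem}\label{thm:witness}
Suppose that $R_A(\Lambda)\leq R$ for all $\Lambda$ in the ensemble $\nu$. Let $\rho$ be a state on $\mch^{\ot k}$ that is separable between $A_1$ and the rest, and let $W>0$ be an operator on $\mch^{\ot k}$. Then
\begin{equation}
\delta_k(\nu,G)\geq2-2\Big(R\,\|W^\Gamma\|_\infty\Tr\big[W^{-1}\Phi^{(k)}_{\mu_G}(\rho)\big]\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
The state $\sigma=\Phi^{(k)}_\nu(\rho)$ is a mixture of pure states of Schmidt rank at most $R$ between $A_1$ and the rest. The partial transpose of a pure state with Schmidt coefficients $\sqrt{a_i}$ has trace norm $(\sum_i\sqrt{a_i})^2\leq R$. Therefore $\Tr[W\sigma]=\Tr[W^\Gamma\sigma^\Gamma]\leq R\|W^\Gamma\|_\infty$. Now measure $W$, and let $p_w$ and $q_w$ be the probabilities of the eigenvalue $w$ in $\sigma$ and in $\Phi^{(k)}_{\mu_G}(\rho)$. By Cauchy--Schwarz,
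\[
1-\frac{\delta_k}2\leq\sum_w\min(p_w,q_w)\leq\sum_w\sqrt{p_wq_w}\leq\Big(\sum_wp_ww\Big)^{1/2}\Big(\sum_wq_ww^{-1}\Big)^{1/2}.\qedhere
\]
\end{proof}

Our second bound follows the two-test argument of Ref.~\cite[Theorem 1]{WCL}, with the lightcone hypothesis replaced by the Schmidt-number inequality of Ref.~\cite{TH}. For a projector $Q$ on $\mch^{\ot k}$, write $Q_P=(P\ot\id)Q(P\ot\id)$, with $P$ acting on the first copy.

\begin{theorem}\label{thm:rank}
Suppose that $R_A(\Lambda)\leq R$ for all $\Lambda$ in $\nu$. Let $Q\neq0$ be a projector that commutes with $U^{\ot k}$ for all $U\in G$, and suppose that the $Q_P$ with $P\in\mathsf P_A$ are mutually orthogonal. Let $\Pi$ be their sum and $q=\Tr[\Pi\,\Phi^{(k)}_{\mu_G}(\Pi)]/\Tr\Pi$. Then
\begin{equation}
\delta_k(\nu,G)\geq\frac{2(1-Rq)}{1+R}.
\end{equation}
\end{theorem}

\begin{proof}
If $\ket\psi=\sum_{i\leq R}\ket{x_i}\ket{y_i}$ with the $\ket{x_i}$ orthonormal, then Cauchy--Schwarz gives $\ket\psi\bra\psi\leq R\,\id\ot\sum_i\ket{y_i}\bra{y_i}$. Apply this to the Choi vector of each Kraus operator of $\Lambda$. With $\mcd$ the completely depolarising channel on $A$, it follows that $R\,4^{|A|}\,\mcd\circ\Lambda\circ\mcd-\Lambda$ is completely positive. We use this on the first copy, where $4^{|A|}\mcd(Q)=\Pi$, and obtain
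\[
\frac{\Tr[Q\,\Lambda^{\ot k}(Q)]}{\Tr Q}\leq R\,\frac{\Tr[\Pi\,\Lambda^{\ot k}(\Pi)]}{\Tr\Pi}.
\]
The two fractions are acceptance probabilities, with Haar averages $1$ and $q$. Averaging over $\nu$ gives $1-\delta_k/2\leq R(q+\delta_k/2)$.
\end{proof}

When $q$ is small, Theorem~\ref{thm:rank} asks for only about $\log_2(1/\varepsilon)$ ebits. We next show that this many suffice for three of our groups. These are the Clifford group $\Cl$ (with phases), and the groups $\{U\text{ unitary}:U\Omega U^{\mathsf T}=\Omega\}$, which are $\mbo(d)$ for $\Omega=\id$ and $\mbsp(d/2)$ for $\Omega=iY_1$. For the last two, $U^{\ot2}$ fixes $\ket\Psi=(\id\ot\Omega)\ket\phi$.

Let $\nu_t$ be the law of a product of $t$ independent rotations $e^{i\theta P}$, with $P$ uniform in $\Delta=\{P\in\mathsf P_{[n]}:iP\in G\}$. We take $\theta$ uniform in $\{\pm\pi/4\}$ if $G=\Cl$ or $k=2$, and uniform in $[-\pi,\pi]$ otherwise. All of these rotations lie in $G$.

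\begin{theorem}\label{thm:walk}
Fix $k$, and let $G$ be $\mbo(d)$, $\mbsp(d/2)$ or $\Cl$. There is a $\lambda<1$, independent of $n$, with the following property. For every $\gamma\in(\lambda,1)$ there are $C$ and $n_0$, depending only on $k$ and $\gamma$, such that
\begin{equation}
\delta_k(\nu_t,G)\leq C\gamma^t\qquad\text{for all }n\geq n_0\text{ and }t\geq1.
\end{equation}
If $G=\Cl$ or $k=2$, one may take $\lambda=1/2$.
\end{theorem}

Walks of this kind were studied in Refs.~\cite{TRC,SH,HLT}, whose diamond-norm guarantees need $t$ at least linear in $n$. The $n$-independent gate counts of Refs.~\cite{homeo,MT} treat uniformly random Cliffords as free. Our proof uses the self-orthogonal codes familiar from the invariant theory of Clifford groups~\cite{NRS,GNW}. The idea of bounding convergence through an annihilating polynomial appears in Ref.~\cite{SRW}.

\begin{proof}
Identify conjugation by $U^{\ot k}$ with the operator $U^{\ot k}\ot\overline U{}^{\ot k}$. For $u\in\mathbb F_2^{2k}$, let $U^{[u]}$ be this operator with the factors outside the support of $u$ replaced by $\id$. Let $T=\Phi^{(k)}_{\nu_1}$, a Hermitian contraction, and let $T_\infty=\Phi^{(k)}_{\mu_G}$, the projector onto the $G$-invariant vectors. We have $TT_\infty=T_\infty T=T_\infty$, so $\delta_k(\nu_t,G)=\|D^t\|_\diamond$ with $D=T-T_\infty$. Below, $\mco(1/d)$ refers to the operator norm, with constants independent of $n$. Since $\theta$ is symmetric,
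\begin{equation}
T=\sum_{|u|\text{ even}}w_u\,\E_{P\in\Delta}(iP)^{[u]},\qquad w_u=\E\big[\cos^{2k-|u|}\theta\,\sin^{|u|}\theta\big]\geq0.
\end{equation}

\emph{Step 1: $T$ is nearly a combination of projectors.} Let $\mathsf E$ be the group of operators $i^aP$ that lie in $G$. Every Pauli string has a multiple in $\mathsf E$. The scalars in $\mathsf E$ are the powers of $i$ for $\Cl$, and $\pm1$ otherwise. Call $u$ \emph{admissible} if $g^{[u]}=\id$ for these scalars. In that case $g\mapsto g^{[u]}$ is a representation of $\mathsf E/\text{scalars}\cong\mathbb F_2^{2n}$, and $F_u=\E_{g\in\mathsf E}g^{[u]}$ projects onto its fixed vectors. We claim that
\begin{equation}\label{eq:T}
T=\sum_{u\text{ admissible}}w_uF_u+\mco(1/d).
\end{equation}
For $\Cl$, the set $\Delta$ contains all strings, so the admissible terms are exact. If $u$ is even but inadmissible, then $(i\id)^{[u]}=-\id$. Thus $(PP')^{[u]}=\pm P''^{[u]}$, where $P''$ is the string proportional to $PP'$ and the sign records whether $P$ commutes with $P''$. Averaging gives $(\E_PP^{[u]})^2=d^{-2}\id$, so this term is $\mco(1/d)$.

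For $\mbo$ and $\mbsp$, every even $u$ is admissible. The rule $g^2=(-1)^{\mathfrak q(g)}\id$ defines a nondegenerate quadratic form on $\mathbb F_2^{2n}$, and $\Delta=\{\mathfrak q=1\}$. For every character $\chi$ the Gauss sum $\sum_g(-1)^{\mathfrak q(g)}\chi(g)$ is $\pm d$. Hence $|\Delta|\geq d(d-1)/2$, and a nontrivial character has average at most $1/(d-1)$ in modulus over $\Delta$. This proves Eq.~\eqref{eq:T}.

\emph{Step 2: $T$ is nearly triangular.} Let $u,v$ be admissible. If $u\cdot v=1$, then $g^{[u]}$ and $g'^{[v]}$ anticommute whenever $g$ and $g'$ do. So $F_ug'^{[v]}F_u=0$ for nonscalar $g'$, which gives $F_uF_vF_u=d^{-2}F_u$ and $\|F_uF_v\|_\infty=1/d$. If $u\cdot v=0$, the two representations commute, and $g^{[u]}g^{[v]}=g^{[u+v]}$ because $g^2=\pm\id$. So $u+v$ is admissible and $F_uF_v\leq F_{u+v}$.

Call a subspace $\mcc$ of pairwise orthogonal admissible vectors a \emph{code}, and put $F_\mcc=\prod_{u\in\mcc}F_u$ and $\lambda_\mcc=\sum_{u\in\mcc}w_u$. The product may be taken over a basis of $\mcc$. When it is expanded, only the terms in which every $g$ is scalar have nonzero trace, so $\Tr F_\mcc=d^{2k-2\dim\mcc}$. By Eq.~\eqref{eq:T},
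\begin{equation}\label{eq:tri}
F_\mcc T=\lambda_\mcc F_\mcc+\sum_{\text{admissible }u\in\mcc^\perp\setminus\mcc}w_uF_{\mcc+\langle u\rangle}+\mco(1/d).
\end{equation}
The sum is positive semidefinite, $\|T\|_\infty\leq1$, and $\lambda_\mcc$ does not depend on $n$. Letting $n\to\infty$ shows that $\lambda_\mcc\leq1$, for any symmetric law of $\theta$.

\emph{Step 3: if $\lambda_\mcc=1$, then $F_\mcc\leq T_\infty$.} For $\theta=\pm\pi/4$ we have $\lambda_\mcc=2^{\dim\mcc-k}$. So for $\Cl$ the projector $F_\mcc$ has rank one. It commutes with the Clifford action, since Cliffords normalise $\mathsf E$, and its range therefore carries a character of $\Cl$ modulo phases. For $n\geq3$ that group is perfect, being an extension of the nonabelian simple group ${\rm Sp}(2n,2)$ by its irreducible natural module. The character is thus trivial.

For $\mbo$ and $\mbsp$, we first show that $\mcc$ contains $k$ words of weight two. If $k=2$, this holds because $\mcc$ consists of four even words of length four. If $\theta$ is uniform, Step 2 applied to each law $\pm\theta$ gives $\sum_{u\in\mcc}\cos^{2k-|u|}\theta\sin^{|u|}\theta\leq1$. Since $\lambda_\mcc=1$, equality holds for all $\theta$, and the coefficient of $\theta^2$ shows that there are $k$ such words. Being orthogonal, these words have disjoint supports, which cover all $2k$ tensor factors. For each of them, $F_u$ acts on its two factors as a rank-one projector. Its range contains the $G$-invariant vector on those factors, which is $\ket\Psi$, $\ket{\overline\Psi}$ or $\ket\phi$. Hence the range of $F_\mcc$ is $G$-invariant.

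\emph{Step 4: the diamond norm.} Let $\lambda$ be the largest $\lambda_\mcc$ below 1; it is at most $1/2$ when $\theta=\pm\pi/4$. By Step 3, $(\id-T_\infty)F_\mcc=0$ if $\lambda_\mcc=1$. By Eq.~\eqref{eq:tri}, right multiplication by $T$ acts on the remaining operators $(\id-T_\infty)F_\mcc$ through an $n$-independent triangular matrix, up to $\mco(1/d)$. The characteristic polynomial $p$ of this matrix has its roots in $[0,\lambda]$. The Cayley--Hamilton theorem, applied at $\mcc=\{0\}$, gives $(\id-T_\infty)p(T)=\mco(1/d)$, and hence $Dp(D)=\mco(1/d)$. As $D$ is Hermitian, $\|D\|_\infty\leq(\lambda+\gamma)/2$ for large $n$.

Put $f(z)=(zp(z))^k$. On the circle $|z|=\gamma$, where $|f|$ is bounded away from zero,
\[
f(z)\,(z-D)^{-1}=\frac{f(z)-f(D)}{z-D}+f(D)\,(z-D)^{-1}.
\]
The first term is a polynomial in $D$ of bounded degree and coefficients. Its diamond norm is $\mco(1)$, because $\|D\|_\diamond\leq2$. The second term has operator norm $\mco(d^{-k})$. Its diamond norm is also $\mco(1)$, because comparing trace and Hilbert--Schmidt norms gives $\|\cdot\|_\diamond\leq d^k\|\cdot\|_\infty$. The theorem now follows from $D^t=\frac1{2\pi i}\oint_{|z|=\gamma}z^t(z-D)^{-1}\,dz$.
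\end{proof}

To turn rotations into circuits we use the following lemma. Its first two parts are standard; for the first, compare Ref.~\cite{EJPP}.

\begin{lemma}\label{lem}
\emph{(i)} A Pauli rotation supported in an interval can be implemented adaptively with one Bell pair on each edge of the interval, $\mco(1)$ ancillas per site and $\mco(1)$ rounds of on-site gates and measurements.

\emph{(ii)} On a connected graph of bounded degree, a Pauli rotation has an ancilla-free unitary circuit with $\mco(n)$ gates and depth at most proportional to the diameter.

\emph{(iii)} On a line, a product of $t$ Pauli rotations has an ancilla-free unitary circuit of depth $n+\mco(t^2)$.
\end{lemma}

\begin{proof}
(i) Parity measurements and Pauli corrections fuse the Bell pairs into a GHZ state. Each site applies its factor of $P$, controlled on its GHZ qubit. Measuring all but one of these qubits in the $X$ basis and correcting a sign leaves $\ket0\ket\psi+\ket1P\ket\psi$. Apply $e^{i\theta X}$ to the last ancilla and measure it. The data are then in the state $e^{i\theta P}\ket\psi$ or $Pe^{i\theta P}\ket\psi$, and in the second case we apply $P$.

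(ii) A two-qubit Clifford can map any given two-qubit Pauli string to one that is trivial on a chosen qubit. Sweep such gates from the leaves to the root of a breadth-first tree, rotate the root, and undo the sweep.

(iii) By (ii) we may assume $t<h=\lfloor n/2\rfloor$. For $r=1,\dots,t$, sweep over the edges $(1,2),\dots,(h-r,h-r+1)$, so that the $r$th string, conjugated by all gates so far, becomes trivial on sites $1,\dots,h-r$. Later sweeps act only on those sites and do not undo this. The gate on $(i,i+1)$ in sweep $r$ can be placed in layer $i+2r-2$. Treat the right half symmetrically and in parallel. After $n/2+\mco(t)$ layers, all the strings are supported on $2t$ central qubits. Perform the rotations there in depth $\mco(t^2)$, and undo the sweeps.
\end{proof}

\section{Applications}
We begin with matchgates, where Theorem~\ref{thm:witness} applies. The other three groups are governed by Theorems~\ref{thm:rank} and~\ref{thm:walk}.

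\subsection{The matchgate group}
Let $c_{2i-1}=Z_1\cdots Z_{i-1}X_i$ and $c_{2i}=Z_1\cdots Z_{i-1}Y_i$ be the Majorana operators. An element of the matchgate group $\MG$ acts by $Uc_jU^\dagger=\sum_lO_{lj}c_l$ with $O\in{\rm SO}(2n)$. For a set $V$ of sites, let $\hat V$ be its $2|V|$ Majorana indices and $Z_V=\prod_{i\in V}Z_i$.

The $2n$ operators $b_j=c_j\ot c_j$ commute, and up to signs they generate the same group as the $X_i\ot X_i$ and $Z_i\ot Z_i$. Their joint $+1$ eigenvector is therefore a product of Bell pairs, $\ket\Psi=(\id\ot\Omega)\ket\phi$ with $\Omega$ a Pauli string. Every $U^{\ot2}$ with $U\in\MG$ commutes with $\sum_jb_j$, and so fixes $\ket\Psi$ up to a phase. We write $\kket K=(K\ot\id)\ket\Psi$.

In the state $\kket{Z_V}$ we have $b_j=-1$ exactly for $j\in\hat V$. The twirl conserves $\sum_jb_j$, and its output is invariant under the signed permutations in ${\rm SO}(2n)$, which permute the $b_j$ arbitrarily. Hence:
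\begin{itemize}
\item[$(\ast)$] If $\kket{Z_V}$ is twirled over $\MG$ and all the $b_j$ are measured, the outcomes $-1$ form a uniformly random subset of $[2n]$ of size $2|V|$.
\end{itemize}
This is the spreading of noise described in the Introduction. It leads to our main no-go result.

\begin{crl}\label{cor:mg}
Let $A$ be any set of $m\leq n/2$ sites, and let $\nu$ be any ensemble of channels with $R_A\leq R$. Then
\begin{equation}\label{eq:mg}
\delta_2(\nu,\MG)\geq2-3\sqrt R\,e^{-m/28}.
\end{equation}
In particular, adaptive circuits on a line have $\delta_2\geq2-e^{-\Omega(n)}$ if their depth is at most $n/40$, and $\delta_2\geq2-o(1)$ if they contain $o(n^2)$ inter-site gates.
\end{crl}

\begin{proof}
Let $\rho$ be the average of $\kket{Z_V}\bbra{Z_V}$ over uniformly random $V\subseteq A$. This is $\ket\Psi$ with $A_1$ dephased in the computational basis, so it is separable between $A_1$ and the rest. For $\tau>0$ take
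\[
W=\exp\Big(\tau\sum_{j\in\hat A}b_j\Big)=\sum_{S\subseteq\hat A}(\cosh\tau)^{2m-|S|}(\sinh\tau)^{|S|}\prod_{j\in S}b_j .
\]

We bound $W^\Gamma$ with a device from Ref.~\cite{EZ}. Two Majorana strings fail to commute only at the lower of their two sites. Hence the tensor factors on $A_1$ of the $b_j$, $j\in\hat A$, pairwise anticommute. Transposition reverses their order, so for $s=|S|$,
\[
\Big(\prod_{j\in S}b_j\Big)^\Gamma=(-1)^{s(s-1)/2}\prod_{j\in S}b_j^\Gamma,\qquad(-1)^{s(s-1)/2}={\rm Re}\big[(1-i)i^s\big].
\]
The $b_j^\Gamma=\pm b_j$ are commuting Hermitian involutions. Thus $W^\Gamma$ is the Hermitian part of $(1-i)\prod_{j\in\hat A}(\cosh\tau+ib_j^\Gamma\sinh\tau)$, and
\[
\|W^\Gamma\|_\infty\leq\sqrt2\,(\cosh2\tau)^m\leq\sqrt2\,e^{2m\tau^2}.
\]

Next, let $N$ count the outcomes $-1$ within $\hat A$ after the twirl. A count $N'$ of successes in $\ell$ draws, with or without replacement, obeys $\E e^{xN'}\leq e^{x\E N'+\ell x^2/8}$~\cite{Hoeffding}. By $(\ast)$, given $V$, the variable $N$ is such a count with $\ell=2m$ and mean $2m|V|/n\leq|V|$. Also $|V|$ is such a count with $\ell=m$ and mean $m/2$. Therefore
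\[
\Tr\big[W^{-1}\Phi^{(2)}_{\mu_\MG}(\rho)\big]=\E e^{-\tau(2m-2N)}\leq e^{-2m\tau+m\tau^2}\,\E e^{2\tau|V|}\leq e^{-m\tau+3m\tau^2/2}.
\]
At $\tau=1/7$ the product of our two estimates is $\sqrt2e^{-m/14}$, and Theorem~\ref{thm:witness} gives Eq.~\eqref{eq:mg}.

For the depth statement, take $A=[\lfloor n/2\rfloor]$. Then $\sqrt R\leq2^L$ by Eq.~\eqref{eq:area}, and $(\ln2)/40<1/56$. For the gate count, some edge $(m,m+1)$ with $n/4\leq m\leq n/2$ carries $o(n)$ gates on average. By Markov's inequality, $E_{[m]}=o(n)$ outside an $o(1)$ fraction of the ensemble. Removing that fraction changes $\delta_2$ by $o(1)$.
\end{proof}

When the error is small, the entanglement cost can be found exactly.

\begin{theorem}\label{thm:cost}
Every $\varepsilon$-approximate matchgate 2-design $\nu$ satisfies, for $1\leq m<n$,
\begin{equation}\label{eq:cost}
\E_{\Lambda\sim\nu}E_{[m]}(\Lambda)\geq\frac{2m(n-m)}n-20\,n\,\varepsilon^{1/4}.
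\end{equation}
Conversely, an exact matchgate 3-design can be implemented by on-site operations and classical communication using, on average, $2m(n-m)/n$ Bell pairs on each edge $(m,m+1)$.
\end{theorem}

\begin{proof}
We may assume $\varepsilon\leq1$. Let $J=(\Lambda\ot{\rm id})(\ket\phi\bra\phi)$ be the Choi state, and let $J_m$ be its marginal on the first $m$ sites of both factors. Put $g_{lj}=c_l\ot\overline c_j$ and $M_{lj}=\Tr[Jg_{lj}]$. For a real unit vector $x$, the operator $c(x)=\sum_jx_jc_j$ is a Hermitian unitary, so the real matrix $M$ is a contraction. We first bound the entanglement in terms of $M$, and then estimate $M$ from the design property.

\emph{Step 1: entanglement from $M$.} We adapt the extremality of Gaussian states for conditional entropy~\cite{EW}. Let $B$ be a real $2r\times2r$ contraction with singular value decomposition $\sum_as_ax_ay_a^{\mathsf T}$. Define a state on $r+r$ qubits by
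\[
\sigma_B=4^{-r}\prod_a\big(\id+s_a\,c(x_a)\ot\overline{c(y_a)}\big)=4^{-r}\sum_{|S|=|S'|}\det(B_{S,S'})\,c_S\ot\overline{c_{S'}} .
\]
Here $c_S$ is the ordered product of the Majoranas in $S$, and the equality is the Cauchy--Binet formula. The factors in the product commute and have independent signs. So the von Neumann entropy, in bits, is $H(\sigma_B)=\sum_ah((1-s_a)/2)$, with $h$ the binary entropy.

Let $M_m$ be the leading $2m\times2m$ block of $M$. The second expression shows that the marginal of $\sigma_M$ on the first $m$ sites is $\sigma_{M_m}$. The first shows that $\log\sigma_M$ is a combination of $\id$ and the $g_{lj}$, whose expectations agree in $J$ and $\sigma_M$. (If $\|M\|_\infty=1$, mix $J$ with the maximally mixed state and take a limit.) Thus the relative entropy of $J$ with respect to $\sigma_M$ is $H(\sigma_M)-H(J)$, and likewise for the marginals. Monotonicity of relative entropy gives
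\[
H(J_m)-H(J)\geq H(\sigma_{M_m})-H(\sigma_M).
\]
The left side is convex in $J$, and is at most $\log_2R$ on pure states of Schmidt rank $R$. It is therefore at most $E_{[m]}(\Lambda)$. On the right we use $1-s^2\leq h((1-s)/2)\leq\sqrt{1-s^2}$, Cauchy--Schwarz, and the fact that the columns of $M$ have length at most one. This gives
\begin{equation}\label{eq:EM}
E_{[m]}(\Lambda)\geq\sum_{j\leq2m}\,\sum_{l>2m}M_{lj}^2-\Big[2n\Big(2n-\sum_{l,j}M_{lj}^2\Big)\Big]^{1/2}.
\end{equation}

\emph{Step 2: $M$ from the design property.} We claim that, for every $j$ and every $I\subseteq[2n]$,
\begin{equation}\label{eq:claim}
\E\sum_{l\in I}M_{lj}^2\geq\frac{|I|}{2n}-7\sqrt\varepsilon .
\end{equation}
Let $\tilde J$ be the Choi state obtained by replacing each Kraus operator $K$ of $\Lambda$ with $\tilde K=\overline{\Omega^\dagger K\Omega}$. For Pauli strings $P,P'$ we have $\bbra{P'}K\ot K'\kket P=d^{-1}\Tr[\tilde K'^\dagger P'KP]$. Consider two tests of $\Lambda^{\ot2}$. The first inputs $\ket\Psi$ and checks for $\ket\Psi$. The second inputs $\kket{c_j}$ and checks for the span of the $\kket{c_l}$ with $l\in I$. Their acceptance probabilities are
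\[
1-x:=\Tr[J\tilde J]\qquad\text{and}\qquad\beta(J,\tilde J):=\sum_{l\in I}\Tr[g_{lj}Jg_{lj}\tilde J].
\]
The Haar averages are $1$ and $|I|/2n$. Hence $\E x\leq\varepsilon/2$ and $\E\beta(J,\tilde J)\geq|I|/2n-\varepsilon/2$.

For Hermitian $\xi$, the vector $v(\xi)=(\Tr[\xi g_{lj}])_{l\in I}$ has length at most $\|\xi\|_1$, because real unit combinations of these $g_{lj}$ are unitary. Applying this to the Hermitian and anti-Hermitian parts of $\ket\chi\bra{\chi'}$ shows that $0\leq\beta\leq2$ on pairs of pure states, and hence on all pairs of states. Changing one argument from $\rho$ to $\rho'$ therefore changes $\beta$ by at most $\|\rho-\rho'\|_1$.

Let $\psi$ be the projector onto a top eigenvector of $J$. Its eigenvalue is at least $\Tr[J\tilde J]=1-x$. So $\|J-\psi\|_1\leq2x$ and $\Tr[\psi\tilde J]\geq1-2x$, and the latter implies $\|\tilde J-\psi\|_1\leq2\sqrt{2x}$. Since $\beta(\psi,\psi)=|v(\psi)|^2$,
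\[
\sum_{l\in I}M_{lj}^2=|v(J)|^2\geq\beta(\psi,\psi)-4x\geq\beta(J,\tilde J)-6x-2\sqrt{2x}\geq\beta(J,\tilde J)-9\sqrt x .
\]
Averaging proves Eq.~\eqref{eq:claim}. Now average Eq.~\eqref{eq:EM}, using Jensen's inequality and Eq.~\eqref{eq:claim} with $I=\{l>2m\}$ and with $I=[2n]$. The loss relative to $2m(n-m)/n$ is at most $14m\sqrt\varepsilon+2\sqrt7\,n\varepsilon^{1/4}\leq20n\varepsilon^{1/4}$.

\emph{Step 3: the construction.} The uniform distribution on the matchgates that act as signed permutations, $c_j\mapsto\pm c_{\pi(j)}$, is an exact matchgate 3-design~\cite{Wan,HCT,GHZ}. The permutation $\pi$ is uniform, and the signs can be set at the end by a Pauli string. The Pauli rotation $\exp(\frac\pi4c_ic_j)$ exchanges $c_i$ and $c_j$ up to sign. By Lemma~\ref{lem}(i), it costs one Bell pair on each edge $(m,m+1)$ with $i\leq2m<j$.

Place a token at each $j\in[2n]$ with destination $\pi(j)$. We route the tokens without backtracking, as in Ref.~\cite{PT}. Let $i$ be the largest position whose token must move right, and let $j$ be the next position whose token is misplaced. The tokens between them are at their destinations. So the token at $i$ is bound for a position $\geq j$, and the token at $j$ for a position $\leq i$. Exchange them and repeat. Every token moves monotonically, so the edge $(m,m+1)$ is used exactly $N_m=|\{j\leq2m:\pi(j)>2m\}|$ times. Finally, $\E N_m=2m(n-m)/n$.
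\end{proof}

As $\varepsilon\to0$, the optimal cost across the middle of the chain is thus $(\frac12+o(1))n$ ebits. Since $\sum_m2m(n-m)/n=(n^2-1)/3$, adaptive circuits whose inter-site gates are CNOTs need $(\frac13+o(1))n^2$ of them on average, and this many suffice.

The theorem also fixes the adaptive depth. One SWAP of ancillas creates two Bell pairs on an edge. By Hoeffding's inequality, $\max_mN_m\leq n/2+\sqrt{n\ln(2n/\varepsilon)}$ except with probability $\varepsilon/2$, and discarding the exceptions costs error at most $\varepsilon$. Together with Eqs.~\eqref{eq:area} and~\eqref{eq:cost}, this shows that the optimal depth is $(\frac14+o(1))n$ whenever $\varepsilon\to0$ and $\log(1/\varepsilon)=o(n)$. This construction uses $\mco(n)$ ancillas per site.

Without feedforward, which is the setting of Ref.~\cite[Corollary 1]{WCL}, the best achievable error stays near its maximum until the depth is $n-\mco(\sqrt n)$, and vanishes at depth $n$.

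\begin{theorem}\label{thm:cutoff}
Let $\nu$ be an ensemble of non-adaptive circuits of depth $L\leq n-2$ on a line, and let $a=\lfloor(n-L)/2\rfloor$. Then, even if the ancillas start in an arbitrary entangled state,
\begin{equation}
\delta_2(\nu,\MG)\geq2-8\Big(\frac n{2a^2}\Big)^{1/3}.
\end{equation}
Conversely, there is an exact matchgate 3-design of ancilla-free unitary circuits of depth $n$.
\end{theorem}

\begin{proof}
Put $\kappa=2a^2/n\leq a$. Choose $s$ uniformly from $\{0,\dots,a\}$ and input $\kket{Z_V}$, with $V$ the last $s$ sites. Measure $b_1,\dots,b_{2a}$, and let $N$ count the outcomes $-1$. Accept if $|N-2as/n|<\kappa^{2/3}$.

Under the Haar twirl, $(\ast)$ shows that $N$ is hypergeometric with mean $2as/n$ and variance at most $\kappa$. By Chebyshev's inequality we accept with probability at least $1-\kappa^{-1/3}$. Under $\nu$, the measured operators act on the first $a$ sites, whose backward lightcone misses the last $a$ sites. Hence $N$ is independent of $s$. Each value of $N$ is accepted for at most $2a\kappa^{-1/3}+1$ values of $s$, so we accept with probability at most $3\kappa^{-1/3}$. Therefore $\delta_2\geq2(1-4\kappa^{-1/3})$.

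For the converse we again use the signed permutations, now with two tokens on each site. In alternate layers, sort the four tokens on each odd edge or on each even edge by destination. This block odd--even transposition sort finishes in $n$ layers~\cite{BS}. Each of its steps permutes the four Majoranas of two neighbouring sites, and is realised up to signs by a two-qubit gate. The final Pauli string is absorbed into these gates.
\end{proof}

\subsection{The orthogonal and symplectic groups}
Let $n\geq2$ and $Q=\ket\Psi\bra\Psi$, with $\ket\Psi$ the invariant state of $\mbo(d)$ or $\mbsp(d/2)$. We need two properties.
\begin{itemize}
\item[(P1)] $Q$ is an invariant projector that factorises over sites, and the $Q_P$ with $P\in\mathsf P_{[n]}$ form a projective measurement. Its outcome, which we call the \emph{label}, can be read site by site.
\item[(P2)] If $P\neq\id$ and $Q_P/\Tr Q$ is twirled over $G$, then each label has probability at most $4/d^2$.
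\end{itemize}
Here (P1) holds because the $Q_P$ are the Bell basis. For (P2), recall that the commutant of the two-copy action is spanned by the identity, the swap and $Q$~\cite{CS}. A Bell state other than $\ket\Psi$ is therefore twirled to the maximally mixed state on the part of its swap eigenspace orthogonal to $\ket\Psi$. That space has dimension at least $d(d-1)/2-1\geq d^2/4$.

\begin{crl}\label{cor:osp}
Let $G$ be $\mbo(d)$ or $\mbsp(d/2)$, let $k_0=2$, and let $0<\varepsilon\leq1/2$.
\begin{itemize}
\item[(a)] Every $\varepsilon$-approximate $k_0$-design contains a channel that uses at least $\min\{n,\log_2(1/\varepsilon)\}-4$ ebits across the middle of the chain.
\item[(b)] For every $\eta>0$ and all large $n$, there is an $\varepsilon$-approximate $k_0$-design that can be implemented with $t\leq(1+\eta)\log_2(1/\varepsilon)+\mco_\eta(1)$ Bell pairs per edge, in adaptive depth $\mco(t)$, with $\mco(1)$ ancillas per site. It also has ancilla-free unitary circuits of depth $n+\mco(t^2)$. The same holds at any fixed order $k$ with $t=\mco_k(\log(1/\varepsilon))$.
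\item[(c)] Non-adaptive circuits of depth $L\geq1$ have $\delta_{2k_0}\geq2-8/n-2\cdot4^{-r}$, where $r=\lfloor n/(2L+\lceil\log_2n\rceil)\rfloor$. This is $2-o(1)$ whenever $L=o(n)$.
\end{itemize}
\end{crl}

\begin{proof}
(a) Apply Theorem~\ref{thm:rank} with $A=[m]$ and $m=\lfloor n/2\rfloor$. By (P2), $q\leq4^{-m}+4^{m+1}/d^2\leq5\cdot2^{-n}$. Hence $R\geq(2-\varepsilon)/(\varepsilon+2q)\geq\min\{2^n,1/\varepsilon\}/11$.

(b) Combine Theorem~\ref{thm:walk} with Lemma~\ref{lem}, taking $\gamma=2^{-1/(1+\eta)}$ at order $k_0$.

(c) Let $\ell=\lceil\log_2n\rceil$, and choose $r$ blocks of $\ell$ sites, each preceded by a gap of $2L$ sites. Prepare $k_0$ copies in the state $Q/\Tr Q$ and the other $k_0$ in $Q_{Z_1}/\Tr Q$, and measure both output labels. Accept if, on every block, the first label is trivial and the second is not. By (P1) and (P2), a Haar-random element of $G$ is rejected with probability at most $4r\,4^{-\ell}\leq4/n$.

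Now fix a circuit. The blocks have disjoint backward lightcones, none of which contains site 1, and the inputs are products over sites. So the $2r$ block labels are independent, and block $i$ is trivial with the same probability $f_i$ in both groups of copies. The acceptance probability is $\prod_if_i(1-f_i)\leq4^{-r}$.
\end{proof}

By part (b), the lower bound $n-1$ of Ref.~\cite{WCL} is tight up to an \emph{additive} constant at fixed error. Part (c) recovers the factor of two lost there, at the price of doubling the order. Some such price must be paid.

\begin{remark}
For $\mbo(d)$ and $\mbsp(d/2)$, there are unitary ensembles of depth $\mco(\log n)$ with $\delta_2\leq1+o(1)$. Consider an equal mixture of the Pauli twirl and the unitary twirl. Both of these, like the $G$-twirl, are unchanged by first measuring in the Bell basis, so the diamond distance is attained on a Bell state. On $\ket\Psi$, the Pauli twirl agrees with the $G$-twirl. On any other Bell state, the unitary twirl agrees with it up to $\mco(d^{-2})$. The mixture is thus at distance at most $1+\mco(d^{-2})$. Finally, replace the unitary twirl by a $1/n$-approximate 2-design of depth $\mco(\log n)$~\cite{SHH}.
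\end{remark}

\subsection{The Clifford group}
As in Refs.~\cite{glue,WCL}, take the invariant projector $Q=d^{-2}\sum_{P\in\mathsf P_{[n]}}P^{\ot4}$, which has rank $d^2$ and factorises over sites. On the range of $Q_P$, the operator $P'^{\ot4}$ equals $+1$ or $-1$ according to whether $P'$ commutes with $P$. The $d^2$ projectors $Q_P$ are therefore mutually orthogonal, and they sum to the identity by counting dimensions. This is (P1). A Clifford $U$ maps $Q_P$ to $Q_{UPU^\dagger}$, so a nontrivial label is twirled to the uniform distribution on the $d^2-1$ nontrivial labels. This gives (P2). The proof of Corollary~\ref{cor:osp} used only these two properties and the results of Section 2, so we obtain:

\begin{crl}\label{cor:cl}
All three parts of Corollary~\ref{cor:osp} hold for $G=\Cl$ with $k_0=4$.
\end{crl}

\section{Discussion}
On a line without feedforward, the four designs look alike: at any fixed error $0<\varepsilon<3/4$, each has optimal depth $(1+o(1))n$. Our results show that this common answer has two different causes. Orthogonal, symplectic and Clifford designs need a signal to cross the system, but only about $\log_2(1/\varepsilon)$ ebits have to accompany it. Matchgate designs need an extensive amount of entanglement, which no choice of gates, ancillas or measurements can avoid.

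The difference is visible for unitary circuits as well. At fixed error, the first three groups have designs with $\mco(n)$ gates on a line, by Lemma~\ref{lem}(ii), while matchgates need $\Omega(n^2)$. On a general graph, Eqs.~\eqref{eq:area} and~\eqref{eq:mg} force matchgate designs to have depth $\Omega(|A|/|\partial A|)$ for every large set $A$ with $|A|\leq n/2$. On a complete binary tree this is $\Omega(n)$, so the routing number in Ref.~\cite{strong} cannot be replaced by the diameter. On the same tree, and hence with all-to-all connectivity, the other three groups have ancilla-free designs of depth $\mco(\log n\log(1/\varepsilon))$. For fixed additive error, this answers a question raised in Ref.~\cite{Thabet} about logarithmic-depth orthogonal and symplectic 2-designs.

Some questions remain. We have not determined the best error of adaptive matchgate circuits at depths between $n/40$ and $n/4$, and it may stay close to 2 throughout. Theorem~\ref{thm:walk} concerns additive error only, and we have not tracked how its constants grow with $k$. Lastly, our lower bounds apply to protocols that implement a design as a channel. A fermionic shadow protocol measures immediately afterwards, and it would be useful to know whether that weaker task also needs extensive entanglement.

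\end{document}
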